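# A short proof of Rubin's order-reduction theorem for λ-cosine transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubin proved that weighted powers of the Cayley–Laplace operator lower the order of the dual λ-cosine transform on Stiefel manifolds. His proof rests on a Fourier functional equation for homogeneous distributions on matrix space and on the theory of zeta integrals. We give a self-contained elementary proof. We differentiate the kernel, and we find the resulting constant by one Gaussian integration by parts. The same identity supplies the meromorphic continuation and its smoothness. Two supplementary sections locate the poles and recover Rubin's inversion formulas.

## 1. Statement and background

Fix $1\le m\le k\le n-1$. Let $M_{n,m}$ be the space of real $n\times m$ matrices, and let $X\subset M_{n,m}$ be the open set of matrices of rank $m$. Write $x'$ for the transpose and $|x|=\det(x'x)^{1/2}$. The Stiefel manifolds $V_{n,k}=\{u\in M_{n,k}:u'u=I_k\}$ and the orthogonal groups carry their invariant probability measures. Put
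$$\Gamma_m(a)=\pi^{m(m-1)/4}\prod_{i=0}^{m-1}\Gamma\Big(a-\frac i2\Big),\qquad
\gamma_k(\lambda)=\frac{\Gamma_m(m/2)\,\Gamma_m(-\lambda/2)}{\Gamma_m(n/2)\,\Gamma_m((\lambda+k)/2)}.$$
The normalized dual λ-cosine transform of a function $\varphi$ on $V_{n,k}$ is
$$(\mathscr C_*^\lambda\varphi)(v)=\gamma_k(\lambda)\int_{V_{n,k}}\varphi(u)\,|u'v|^\lambda\,du,\qquad v\in V_{n,m}.$$
It is defined by this integral for $\operatorname{Re}\lambda>0$, and by meromorphic continuation elsewhere.

Let $\partial=(\partial/\partial x_{pq})$, and let $\Delta=\det(\partial'\partial)$ be the Cayley–Laplace operator. For a function $f$ on $V_{n,m}$, set
$$(E_\lambda f)(x)=|x|^\lambda f\big(x(x'x)^{-1/2}\big)\quad(x\in X),\qquad
\Delta_{\lambda,\ell}f=\Big(-\frac14\Big)^{m\ell}\big(\Delta^\ell E_{\lambda+2\ell}f\big)\Big|_{V_{n,m}}.$$

**Theorem 1.** *Let $\varphi\in C^\infty(V_{n,k})$ and $\ell\in\{0,1,2,\dots\}$. For each $v$, the function $\lambda\mapsto(\mathscr C_*^\lambda\varphi)(v)$ extends meromorphically to $\mathbb C$. Call $\lambda$ regular if it is not a pole for any $v$. If $\lambda+2\ell$ is regular, then so is $\lambda$, the functions $\mathscr C_*^{\lambda+2\ell}\varphi$ and $\mathscr C_*^{\lambda}\varphi$ are smooth, and*
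$$\Delta_{\lambda,\ell}\,\mathscr C_*^{\lambda+2\ell}\varphi=\mathscr C_*^{\lambda}\varphi. \tag{1}$$

This contains the main theorem of Rubin [R21, Theorem 7.3], which asserts (1) for right $O(k)$-invariant $\varphi$ provided that both sides are meaningful and smooth.

### Earlier proofs

Identity (1) answers a question of Alesker. On the sphere it was proved with spherical harmonics [R15, p. 285] and with the Fourier transform [R22].

For $k=m$, Alesker, Gourevitch and Sahi [AGS] constructed an order-reducing operator by representation theory, using the spectrum of the cosine transform [Z, OP]. Sahi and Zhang [SZ] computed the spectrum of the weighted powers of $\Delta$ through the Harish-Chandra homomorphism and deduced local Radon inversion formulas.

The only proof I know for all $m\le k$ is Rubin's. Its last step is short, but it has two substantial inputs:

* A functional equation [R13, Corollary 5.5] expresses the Fourier transform of the distribution $E_\lambda\mathscr C_*^\lambda\varphi$ through an auxiliary integral transform of $\varphi$.
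* Continuation and smoothness are proved separately [R21, §4]. That proof uses zeta integrals and passage to orthogonal complements, and it quotes the Bernstein identity for $\Delta$.

The Bernstein identity is Lemma 2 below. It has analytic proofs by Faraut–Korányi [FK, §XVI.4], Khèkalo [K] and Rubin [R06], which use tools such as analysis on symmetric cones or the radial part of $\Delta$. Caracciolo, Sokal and Sportiello [CSS] proved it by Grassmann–Berezin integration.

### What is new

The contribution is the proof in Section 2, which is complete by itself. It uses no Fourier transform, distributions, zeta-integral theory or representation theory. Of Rubin's inputs it keeps only the Bernstein identity, and it proves that identity in three short steps.

Some individual devices are classical. Continuation by a differential recursion is Bernstein's method [B]. Counting cycles is a known way to evaluate Cayley's operator (see [CSS]). The link between Gaussian moments and $b$-functions appears in [I, Chapter 6].

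Sections 3 and 4 are not needed for Theorem 1. Section 3 shows that (1) holds for every smooth $\varphi$ whenever $\lambda+2\ell\notin\{1-m,2-m,\dots\}$. For general $\varphi$, [R21, Remark 7.4] also excludes $-k-1,-k-2,\dots$. Section 4 recovers the inversion formulas of [R21, §8]. No result of [R21] or [R13] is assumed anywhere.

## 2. Proof of Theorem 1

We use two elementary formulas.

Let $\mathbb E$ denote the mean over a matrix with independent standard normal entries. For $y\in M_{k,m}$, the volume $|y|$ is the product of the distances from each column to the span of the preceding columns. For Gaussian $y$ these distances are independent chi variables $\chi_k,\chi_{k-1},\dots,\chi_{k-m+1}$. Since $\mathbb E\chi_d^\lambda=2^{\lambda/2}\Gamma(\frac{\lambda+d}2)/\Gamma(\frac d2)$, we get
$$\mu_k(\lambda):=\mathbb E|y|^\lambda=2^{m\lambda/2}\,\frac{\Gamma_m((\lambda+k)/2)}{\Gamma_m(k/2)},
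\qquad \frac{\mu_k(\lambda+2)}{\mu_k(\lambda)}=\prod_{i=0}^{m-1}(\lambda+k-i). \tag{2}$$

Next, let $u$ be any matrix with $u'u=I_k$, possibly square, and let $a\in M_{m,m}$. On functions of $y=u'xa$, the matrix $\partial_x$ acts as $u\,\partial_y\,a'$. Hence, for $P\in C^{2m}(M_{k,m})$,
$$\Delta_x\big[P(u'xa)\big]=(\det a)^2\,(\Delta P)(u'xa). \tag{3}$$

**Lemma 2.** *For real $\lambda>4m$ and all $y\in M_{k,m}$,*
$$\Delta|y|^{\lambda+2}=b(\lambda)\,|y|^\lambda,\qquad b(\lambda)=\prod_{i=0}^{m-1}(\lambda+2+i)(\lambda+k-i).$$

*Proof.* Put $s=\lambda+2$ and $P(y)=|y|^s$. This is the polynomial $\det(y'y)$ composed with $\tau\mapsto|\tau|^{s/2}$. So $P$ is of class $C^{2m}$, with derivatives of polynomial growth.

For a set $S$ of $m$ rows, let $y_S$ and $\partial_S$ be the corresponding minors of $y$ and $\partial$. By the Cauchy–Binet formula, $\Delta=\sum_S\partial_S^2$.

*(a) Proportionality.* Every $y$ of rank $m$ has the form $\rho y_0a$, with $\rho\in O(k)$, $y_0=\binom{I_m}{0}$ and $|\det a|=|y|$. Apply (3) to the identity $P(\rho xa)=|\det a|^sP(x)$ at $x=y_0$. This gives
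$$\Delta P(y)=b\,|y|^\lambda,\qquad b=\Delta P(y_0).$$
By continuity, this holds for all $y$.

*(b) An Euler identity.* Let $t$ be a variable $m\times m$ matrix. The chain rule and Cauchy–Binet give
$$\sum_S y_S\,\partial_SP(y)=\det(\partial_t)\,P(y+yt)\big|_{t=0}=P(y)\,\det(\partial_t)\det(I_m+t)^s\big|_{t=0}.$$
Expand $\det(\partial_t)$ over permutations $\sigma$. In the term of $\sigma$ we may set to zero all entries of $t$ except $t_i=t_{i,\sigma(i)}$. Then
$$\det(I_m+t)=\prod_{c\text{ a cycle of }\sigma}\Big(1+\operatorname{sgn}(c)\prod_{i\in c}t_i\Big).$$
The coefficient of $t_1\cdots t_m$ in the $s$-th power of this product is $\operatorname{sgn}(\sigma)\,s^{\operatorname{cyc}\sigma}$, where $\operatorname{cyc}\sigma$ is the number of cycles. Moreover $\sum_\sigma s^{\operatorname{cyc}\sigma}=\prod_{i=0}^{m-1}(s+i)$, because the letter $i+1$ either starts a new cycle or is inserted after one of the $i$ earlier letters. Thus
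$$\sum_S y_S\,\partial_SP=s(s+1)\cdots(s+m-1)\,P.$$

*(c) The constant.* Gaussian integration by parts reads $\mathbb E[\partial H/\partial y_{pq}]=\mathbb E[y_{pq}H]$. Each monomial of $\partial_S$ involves $m$ distinct variables, so $\mathbb E[\partial_SH]=\mathbb E[y_SH]$. Take $H=\partial_SP$ and sum over $S$:
$$b\,\mu_k(\lambda)=\mathbb E\sum_S\partial_S^2P=\mathbb E\sum_Sy_S\,\partial_SP=s(s+1)\cdots(s+m-1)\,\mu_k(\lambda+2).$$
By (2), $b=b(\lambda)$. ∎

*Proof of Theorem 1.* For $x\in X$ and $\operatorname{Re}\lambda>0$, put
$$T_\lambda(x)=\int_{V_{n,k}}\varphi(u)\,|u'x|^\lambda\,du,\qquad N_\lambda=\gamma_k(\lambda)\,T_\lambda,\qquad D=\Big(-\frac14\Big)^m\Delta.$$
Since $|u'x|=|x|\,|u'x(x'x)^{-1/2}|$, we have
$$N_\lambda=E_\lambda\mathscr C_*^\lambda\varphi. \tag{4}$$

*Step 1: smoothness for $\operatorname{Re}\lambda>0$.* Near a given point of $X$, append $n-m$ fixed columns to $x$ to make it invertible, and apply Gram–Schmidt. This gives $x=g(x)v_0a(x)$, where $g(x)\in O(n)$ is smooth, $v_0=\binom{I_m}{0}$ and $|\det a(x)|=|x|$. Substituting $u\mapsto g(x)u$, we get
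$$T_\lambda(x)=|x|^\lambda\int_{V_{n,k}}\varphi(g(x)u)\,|u'v_0|^\lambda\,du.$$
So $T_\lambda(x)$ is jointly smooth in $(\lambda,x)$ and holomorphic in $\lambda$. The same is then true of its $x$-derivatives.

*Step 2: the recursion.* For real $\lambda>4m$ the kernel $|u'x|^{\lambda+2}$ is of class $C^{2m}$, so we may apply $\Delta$ under the integral defining $T_{\lambda+2}$. By (3) and Lemma 2,
$$\Delta T_{\lambda+2}=b(\lambda)\,T_\lambda .$$
By Step 1 and the identity theorem, this holds for all $\operatorname{Re}\lambda>0$. The relation $\Gamma(z+1)=z\Gamma(z)$ gives
$$\frac{\gamma_k(\lambda)}{\gamma_k(\lambda+2)}=\prod_{i=0}^{m-1}\Big(-\frac{\lambda+2+i}2\Big)\frac{\lambda+k-i}2=\Big(-\frac14\Big)^m b(\lambda).$$
Therefore
$$DN_{\lambda+2}=N_\lambda. \tag{5}$$

*Step 3: continuation.* For $r=1,2,\dots$ and $\operatorname{Re}\lambda>-2r$, define
$$N_\lambda=\gamma_k(\lambda+2r)\,D^rT_{\lambda+2r}.$$
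By (5) these definitions agree with each other and with the original one. They continue $N_\lambda(x)$ meromorphically to $\mathbb C$, with poles only at integers, and $N_\lambda(x)$ is jointly smooth for $\lambda\notin\mathbb Z$. Restriction to $V_{n,m}$ continues $\mathscr C_*^\lambda\varphi$. Identity (4) persists, and
$$D^\ell N_{\lambda+2\ell}=N_\lambda\qquad(\lambda\notin\mathbb Z). \tag{6}$$

Suppose that $\lambda_0+2\ell$ is regular. By (4), it is not a pole of $z\mapsto N_z(x)$ for any $x\in X$. Cauchy's formula on a small circle about this point then shows that $N_z(x)$ is jointly smooth inside the circle. So the left side of (6) is smooth in $(\lambda,x)$ and holomorphic in $\lambda$ near $\lambda_0$.

Hence $\lambda_0$ is regular, $N_{\lambda_0}$ is smooth, and (6) holds at $\lambda_0$. By (4), the restriction of (6) to $V_{n,m}$ is (1). ∎

## 3. Supplement: poles and special values

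This section is a streamlined form of Rubin's zeta-integral argument ([R06], [R21, §4]). Working on $O(n)$ lets us treat together $\mathscr C_*^\lambda$ and its transpose
$$(\mathscr C^\lambda f)(u)=\gamma_k(\lambda)\int_{V_{n,m}}f(v)\,|u'v|^\lambda\,dv,\qquad u\in V_{n,k}.$$

Let $u_0=\binom0{I_k}\in V_{n,k}$. For $0\le j\le k$ with $n-k+j\ge m$, let $\sigma_j$ be the law of the product $g_1g_2g_3$ of independent uniform elements of the groups
$$I_{n-k}\oplus O(k),\qquad O(n-k+j)\oplus I_{k-j},\qquad I_m\oplus O(n-m).$$
Rubin's intermediate Funk-cosine transform and its dual [R21, §5] are given, for $h\in O(n)$, by
$$(F^{(j)}f)(hu_0)=\int f(hgv_0)\,d\sigma_j(g),\qquad (F_*^{(j)}\varphi)(hv_0)=\int\varphi(hg'u_0)\,d\sigma_j(g).$$
These formulas show that both operators preserve smoothness and commute with $O(n)$. For $j=0$ they are the Funk transform $F$ and its dual $F_*$, which average over all frames orthogonal to a given frame.

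**Proposition 3.** *For smooth $f$ and $\varphi$, the functions $(\mathscr C^\lambda f)(u)$ and $(\mathscr C_*^\lambda\varphi)(v)$ extend holomorphically to $\lambda\notin\{1-m,2-m,\dots\}$. If $0\le j\le k-m$ and $n-k+j\ge m$, then*
$$\mathscr C^{j-k}f=c_jF^{(j)}f,\qquad \mathscr C_*^{j-k}\varphi=c_jF_*^{(j)}\varphi,\qquad
c_j=\frac{\Gamma_m(m/2)\,\Gamma_m((k-j)/2)}{\Gamma_m(k/2)\,\Gamma_m((n-k+j)/2)}.$$

The proof uses the following known fact about zeta integrals, which we also prove.

**Lemma 4.** *Let $\phi\in C^\infty(M_{k,m})$ be bounded together with each of its derivatives. Then $Z_\phi(\lambda)=\mathbb E[|y|^\lambda\phi(y)]/\mu_k(\lambda)$ extends to an entire function. For integers $0\le j\le k$,*
$$Z_\phi(j-k)=\int_{O(k)}\mathbb E\,\phi(\rho y^{(j)})\,d\rho,$$
*where $y^{(j)}$ is $y$ with its last $k-j$ rows replaced by zero.*

*Proof.* By averaging, we may assume that $\phi$ is left $O(k)$-invariant. Gram–Schmidt rotates a Gaussian $y$ into an upper triangular $k\times m$ matrix $t$ with independent entries. Here $t_{ii}\sim\chi_{k-i+1}$, and the entries above the diagonal are standard normal (Bartlett's decomposition).

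Since $|y|=\prod t_{ii}$, for $\lambda>0$ the number $Z_\phi(\lambda)$ is the mean of $\phi(t)$ when instead $t_{ii}\sim\chi_{\lambda+k-i+1}$. Average first over the entries above the diagonal. The result is smooth with bounded derivatives. It is even in each $t_{ii}$, because $\phi$ is unchanged when a row changes sign.

For such an even function $\psi$ of one variable, integration by parts gives
$$\mathbb E\,\psi(\chi_d)=\mathbb E\,(A\psi)(\chi_{d+2}),\qquad (A\psi)(r)=\psi(r)-\frac1r\frac{d\psi}{dr}.$$
The function $A\psi$ is again even and smooth with bounded derivatives. Iterating therefore continues the left side to an entire function of $d$. Its value at $d=0$ is
$$-\int_0^\infty\frac{d}{dr}\big(\psi(r)e^{-r^2/2}\big)\,dr=\psi(0).$$
Applying this recursion in each diagonal variable shows that $Z_\phi$ is entire.

At $\lambda=-k$ the entry $t_{11}$, and hence the whole first column of $t$, is replaced by zero. So $Z_\phi(-k)$ does not change when we set the first column in the argument of $\phi$ to zero. The definition of $Z_\phi$ is symmetric in the columns, so we may do this to every column in turn. Thus $Z_\phi(-k)=\phi(0)$.

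Now let $\lambda=j-k$, so that $t_{ii}$ has parameter $j-i+1$. If $j\ge m$, then $t$ is distributed as the Gram–Schmidt form of $y^{(j)}$, and we are done. If $j<m$, fix the first $j$ rows of $t$ and apply the case $j=0$ to the lower right $(k-j)\times(m-j)$ block. This replaces that block by zero. What remains is again distributed as the Gram–Schmidt form of $y^{(j)}$. ∎

*Proof of Proposition 3.* First, for $\operatorname{Re}\lambda>0$, $p\ge k$ and $x\in M_{p,m}$,
$$\int_{V_{p,k}}|u'x|^\lambda\,du=\frac{\mu_k(\lambda)}{\mu_p(\lambda)}\,|x|^\lambda. \tag{7}$$
Indeed, the left side is a multiple of $|x|^\lambda$ by invariance, and the Gaussian mean in $x$ gives the factor.

Both $(\mathscr C^\lambda f)(hu_0)$ and $(\mathscr C_*^\lambda\varphi)(hv_0)$ have the form $\gamma_k(\lambda)\mu_k(\lambda)J(\lambda)$, where
$$J(\lambda)=\frac1{\mu_k(\lambda)}\int_{O(n)}\Phi(g)\,|u_0'gv_0|^\lambda\,dg$$
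and $\Phi(g)$ is $f(hgv_0)$ or $\varphi(hg'u_0)$, respectively. The factor $\gamma_k\mu_k$ is a constant times $2^{m\lambda/2}\Gamma_m(-\lambda/2)$, whose poles lie in $\{1-m,2-m,\dots\}$. Also $\gamma_k\mu_k/\mu_n$ equals $c_j$ at $\lambda=j-k$. So it suffices to show, for every smooth $\Phi$, that $J$ is entire and
$$J(j-k)=\frac1{\mu_n(j-k)}\int\Phi\,d\sigma_j. \tag{8}$$

Averaging $\Phi$ on the right over $I_m\oplus O(n-m)$ changes neither $J$ nor $\int\Phi\,d\sigma_j$. So assume $\Phi(g)=f(gv_0)$ with $f$ smooth.

Let $x=\binom zy\in M_{n,m}$ be Gaussian, where $y=u_0'x$. By rotation invariance, $w(x)=x(x'x)^{-1/2}$ is uniform on $V_{n,m}$ and independent of $x'x$. Take a smooth function $\eta$ with compact support in the cone of positive definite matrices, and put
$$\phi(y)=\mathbb E_z\big[\eta(x'x)f(w(x))\big].$$
Then $\phi$ is smooth with compact support. Since $|y|=|x|\,|u_0'w(x)|$,
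$$Z_\phi(\lambda)=\kappa(\lambda)J(\lambda),\qquad \kappa(\lambda)=\mathbb E\big[|x|^\lambda\eta(x'x)\big].$$
The function $\kappa$ is entire, and $\eta$ can be chosen to make it nonzero at any prescribed point. By Lemma 4, $J$ is entire.

Choose $\eta$ with $\kappa(j-k)\ne0$, and let $x_j=\binom z{y^{(j)}}$. By Lemma 4, $Z_\phi(j-k)$ is the mean of $\eta(x_j'x_j)f(g_1w(x_j))$ over $x_j$ and $g_1$. The frame $w(x_j)$ is independent of $x_j'x_j$ and is distributed as $g_2v_0$. Hence $J(j-k)$ is a constant multiple of $\int\Phi\,d\sigma_j$, with a constant independent of $\Phi$. For $\Phi=1$, (7) gives $J=1/\mu_n$. This proves (8). ∎

## 4. Supplement: the sine transform and inversion

Assume $m\le k\le n-m$. For $v\in V_{n,m}$, let $\tilde v\in V_{n,n-m}$ be any frame orthogonal to $v$. The kernel
$$|\tilde v'w|^2=\det(I_m-w'vv'w)$$
is symmetric in $v,w\in V_{n,m}$. The normalized sine transform is
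$$(\mathscr S^\lambda f)(v)=\gamma_{n-m}(\lambda)\int_{V_{n,m}}f(w)\,|\tilde v'w|^\lambda\,dw.$$
Put $\delta=\Gamma_m(k/2)/\Gamma_m((n-m)/2)$.

**Corollary 5.** *Let $f\in C^\infty(V_{n,m})$ be right $O(m)$-invariant.*

1. *If $\lambda+2\ell\notin\{1-m,2-m,\dots\}$, then $\Delta_{\lambda,\ell}\mathscr S^{\lambda+2\ell}f=\mathscr S^\lambda f$.*
2. *If $0\le j\le k-m$ and $\ell=(n-m-k+j)/2$ is an integer, then*
$$f=\delta c_j\,\Delta_{m-n,\ell}\,F_*F^{(j)}f=\delta c_j\,\Delta_{m-n,\ell}\,F_*^{(j)}Ff.$$
3. *If $k=m$ and $\ell=(n-2m)/2$ is an integer, then also $f=\delta c_0\,F\Delta_{m-n,\ell}Ff$.*

Parts 2 and 3 contain Theorems 8.1–8.3 of [R21].

*Proof.* Apply (7) with $p=n-m$. It shows that the mean of $|u'v|^\lambda$ over $k$-frames $u\perp w$ and the mean of $|u'w|^\lambda$ over $k$-frames $u\perp v$ both equal $|\tilde v'w|^\lambda\mu_k(\lambda)/\mu_{n-m}(\lambda)$. A uniform pair $u\perp w$ can be drawn in either order. So for $\operatorname{Re}\lambda>0$, Fubini's theorem gives
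$$\mathscr S^\lambda f=\delta\,\mathscr C_*^\lambda Ff=\delta\,F_*\mathscr C^\lambda f. \tag{9}$$
Part 1 follows from the first equality, Theorem 1 and Proposition 3.

By definition, $(\mathscr S^\lambda f)(v)$ is $(\mathscr C^\lambda f)(\tilde v)$ with $k$ replaced by $n-m$. In that case $c_0=1$ and $(Ff)(\tilde v)=f(v)$. So Proposition 3 gives $\mathscr S^{m-n}f=f$. With $j$ and $\ell$ as in part 2, part 1 then gives
$$f=\Delta_{m-n,\ell}\,\mathscr S^{j-k}f.$$
The first equality in (9) yields $\mathscr S^{j-k}f=\delta c_jF_*^{(j)}Ff$.

To continue the second equality in (9), fix $u\perp v$ and let $f_v$ be the average of $f$ over the stabilizer of $v$ in $O(n)$. The equality reads $(\mathscr S^\lambda f)(v)=\delta(\mathscr C^\lambda f_v)(u)$. Hence
$$(\mathscr S^{j-k}f)(v)=\delta c_j(F^{(j)}f_v)(u)=\delta c_j(F_*F^{(j)}f)(v).$$
This proves part 2.

If $k=m$, then $\mathscr C^\lambda=\mathscr C_*^\lambda$ and $F=F_*$. By Step 3 of Section 2, $(\mathscr C_*^\lambda f)(v)$ is jointly smooth away from the poles, so (9) continues under the integral defining $F$. At $\lambda=m-n$ we obtain
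$$f=\delta F\mathscr C_*^{m-n}f=\delta F\Delta_{m-n,\ell}\mathscr C_*^{-m}f=\delta c_0\,F\Delta_{m-n,\ell}Ff.\qquad∎$$
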